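# Derivation of local equilibrium and normal heat and matter transport in the dense rotating-disk Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Lorentz gas with freely rotating, perfectly rough disks show local thermal equilibrium, normal transport and Onsager reciprocity. We prove these three properties in the limit of high particle density, taken before the limit of a long channel. The lattice and the collision rule are those of the original simulations, and no noise is added in the bulk. The dynamics converges to a nonlinear kinetic equation. For small differences of temperature and chemical potential, which need not shrink with the length $L$, this equation has a steady state that is locally Maxwellian up to $O(L^{-1/2})$. Its currents obey the coupled laws of Fourier and Fick, with a symmetric, positive definite matrix given by a variational formula. In the linear response regime we also prove that this state is reached from equilibrium.

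PACS numbers: 05.60.-k, 05.20.Dd, 44.10.+i

The laws of Fourier and Fick, and Onsager's relation between their cross effects, are believed to follow from reversible mechanics, but this has been shown for very few systems [1]. Diffusion is understood in the Lorentz gas, both at low scatterer density [2] and on a lattice [3]. There, however, each particle keeps its energy, and local thermal equilibrium (LTE) fails [4]. Mejía-Monasterio, Larralde and Leyvraz [5] removed this defect by letting the scatterers rotate, with a collision rule related to that of [6]. Their simulations, extended in [7], showed LTE, heat and matter currents inversely proportional to the length, and a symmetric matrix of transport coefficients.

To our knowledge these findings have not been proved in any regime. Profiles for such models were computed in [8,9] by assuming LTE and random-walk motion between cells. LTE has been proved for stochastic substitutes [10], a Boltzmann equation has been studied for a one-dimensional relative [11], and ergodic properties are known for some open particle-disk systems [12]. For other deterministic systems there are derivations in suitable limits, among them fluid equations for dilute hard spheres without reservoirs [13] and the heat equation for a harmonic chain under fast chaotic forcing [14]. Closest to our aim is a recent preprint [15], which obtains Fourier's law and LTE for a ball-piston chain between baths at arbitrary temperatures, taking a rare-collision limit first. In [14,15] only energy is transported, so the question of reciprocity does not arise.

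In this work we prove LTE, normal transport and reciprocity for the dynamics of [5] at high density. The difficulty is that a disk is not a thermostat. It hands to each particle exactly the tangential velocity of the preceding one, so the independence of successive particles has to be derived. For this we combine a pruning argument with Lanford's method of bounded, pointwise convergent correlation functions [16]. We then split the flight operator into a compact part and a contraction, as is done for random billiards [17], and use the correctors and variational formula familiar from reversible Markov processes [18].

The model consists of point particles of unit mass and pinned disks of unit radius and unit moment of inertia, which is the case $\eta=1$ of [5]. In a collision the normal velocity of the particle is reversed, and its tangential velocity is exchanged with the angular velocity of the disk. The centres form a triangular lattice of spacing $W=4/\sqrt3$, with column $i$ at $x=2i-1$. The vertical period is $2W$, so a column has two disks. The horizon is finite: the length of a free flight lies between $W-2$ and a constant. No third disk obstructs a flight between nearest neighbours.

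A flight leaves a disk at angle $q$, with normal speed $n>0$ and tangential velocity $w$. We write $y=(q,n)$ and denote the data at its arrival by $(y',w')$. It has velocity $v$, energy $E$ and duration $\tau$, and it advances by $\Delta$ columns. The equilibrium flux on a disk is the probability measure

$$dm=\frac{dq}{2\pi}\;n e^{-n^2/2}dn\;\frac{e^{-w^2/2}dw}{\sqrt{2\pi}} .$$

We write $\langle\cdot\rangle$ for its mean and $\|\cdot\|$ for the $L^2$ norm. Note that $\|\tau\|<\infty$. A function $f$ on flights can be read at departure, as a family $f^+=(f_j^+)$ indexed by the disks, or at arrival, as $f^-=Ff^+$. By Liouville's theorem $F$ is unitary on $\bigoplus_jL^2(m)$. Time reversal exchanges $(y,w)$ with $(y',-w')$.

An ideal gas at temperature $T$ and chemical potential $\mu$ produces flights with intensity $\lambda M_\theta\,dt\,dm$, where

$$M_\theta=e^{\theta\cdot\psi},\qquad \psi=(1,E),\qquad \theta=(\mu/T,\;1-1/T).$$

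Here $\lambda$ is the collision rate per disk of the reference gas $\theta=0$. The density is $\rho\propto\lambda Te^{\mu/T}$, and high density means $\lambda\to\infty$.

The channel consists of columns $1,\dots,L$, with $L$ larger than the range of a flight. The disks to its left and right act as baths. They absorb every particle that reaches them and emit Poisson streams with parameters $\theta_-$ and $\theta_+$. Since the lines $x=0$ and $x=2L$ separate columns, for constant $\theta_\pm$ this is exactly the transparent wall of [7].

Let $P$ denote the average over $w$ at fixed $y$, and $Q$ the average over $y$ at fixed $w$. The kinetic equation for the flight intensity $\lambda u\,dt\,dm$ will be

$$u_j^+=\mathcal C(u_j^-),\qquad \mathcal C(f)=\frac{Pf\;Qf}{\langle f\rangle},\qquad u^-(t,y',w')=u^+(t-\tau,y,w), \tag{1}$$

for the disks of the channel, with $u^+=M_{\theta_\pm}$ on the baths and $\mathcal C(0)=0$. The map $\mathcal C$ preserves both marginals, hence particle number and energy. Call a solution *admissible* if it is nonnegative, is continuous in $t\in\mathbb R$ for almost every $(y,w)$, and has $\sup_tu_j^+\in L^2(m)$.

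The *source flights* are those in progress at time $0$ and those sent into the channel later by the baths. To *prepare the system with $u$* is to draw them from the Poisson process of intensity $\lambda u$. The initial angular velocities are arbitrary, but independent of $\lambda$. The system *follows $u$* if two things hold in probability as $\lambda\to\infty$, on every bounded time interval. First, for every bounded measurable $f$,

$$\frac1\lambda\sum_{\rm flights}f\;\longrightarrow\;\sum_j\int\langle f^+_ju_j^+\rangle\,dt . \tag{2}$$

Second, the net number of particles and the net energy crossing each line $x=2c$, divided by $\lambda$, converge to the values computed from $u$.

Let $\chi_c$ be $+1$ on flights crossing $x=2c$ to the right, $-1$ on those crossing to the left, and $0$ otherwise. The flux $\Phi_c(f)=\sum_j\langle\chi_cf_j^+\rangle$ satisfies

$$\Phi_c(f)-\Phi_{c-1}(f)=\sum_{j\in\text{column }c}\big(\langle f_j^+\rangle-\langle f_j^-\rangle\big). \tag{3}$$

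For a stationary solution the currents $J=(J_\rho,J_u)=\Phi_c(\psi u)$ are therefore the same for all $0\le c\le L$.

**Theorem.** *There are $\delta_0,C>0$, independent of $L$, such that the following holds whenever $|\theta_\pm|\le\delta\le\delta_0$.*

*(a) The formula*

$$\xi\cdot\mathsf L(\theta)\xi=\min_\phi\Big\langle\big(\Delta\,\xi\cdot\psi+\phi(y')-\phi(y)\big)^2M_\theta\Big\rangle, \tag{4}$$

*with $\phi(y)\in L^2(M_\theta m)$ the same on all disks, defines a symmetric positive definite matrix*

$$\mathsf L=\begin{pmatrix}L_{\rho\rho}&L_{\rho u}\\L_{u\rho}&L_{uu}\end{pmatrix}=e^{\mu/T}T^{3/2}\begin{pmatrix}\ell_0&\ell_1T\\ \ell_1T&\ell_2T^2\end{pmatrix}$$

*with constant $\ell_0,\ell_1,\ell_2$. There is a unique small solution $(\theta(\cdot),\mathcal J)$, with $\mathcal J$ constant, of*

$$\mathcal J=-\mathsf L(\theta(s))\,\theta'(s),\qquad\theta(0)=\theta_-,\quad\theta(1)=\theta_+ . \tag{5}$$

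*(b) Equation (1) has an admissible stationary solution $u_L$ such that, for every disk $j$ in every column $1\le i\le L$,*

$$\|u_{L,j}^\pm-M_{\theta(i/L)}\|\le C\delta L^{-1/2},\qquad |LJ-\mathcal J|\le C\delta L^{-1/2}. \tag{6}$$

*(c) The mechanical system prepared with any admissible solution follows it. In particular, it sustains $u_L$ and the currents $\lambda J$.*

*(d) Let $\sigma$ be smooth, supported in $(0,3)$ and equal to $1$ on $[1,2]$. Start the system in equilibrium and give the baths the parameters $\sigma(\epsilon t)\theta_\pm$. There is $\delta_L>0$ such that, for $\delta\le\delta_L$, the system follows a solution whose departure intensities converge to $u_L^+$ in $L^2(m)$ as $\epsilon\to0$, uniformly for $1\le\epsilon t\le2$. Its mean currents over this interval converge to $J$.*

The first bound in (6) is LTE. It covers the disks as well, because their successive angular velocities are the values of $w$ on the departing flights. The second bound is normal transport, and the symmetry of $\mathsf L$ is Onsager's relation.

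We begin with the passage from mechanics to (1).

**Proof of (c).** Fix $L$ and a final time. Constants in this proof may depend on both, and on $u$. Modify $u$ on a null set so that it is everywhere continuous in $t$.

We introduce a *pruned system* with large parameters $V,K,\Lambda$. Time is cut into steps of length $\tau_0=(W-2)/V$. The data and the mechanical rules are unchanged, with two exceptions.

- A source flight is discarded if $|v|>V$, and is otherwise kept with probability $\min(1,\Lambda/u)$.
- A particle is removed just after a collision if its new speed exceeds $V$, or if that disk had no collision during the preceding time $K/\lambda$ within the same step.

Each particle then collides at most once per step. Put $\hat u=1_{|v|\le V}\min(u,\Lambda)$ on source flights, and define $\hat u$ on the other flights, step by step, by

$$\hat u^+=1_{|v|\le V}\big(1-e^{-K\langle\hat u^-\rangle}\big)\,\mathcal C(\hat u^-). \tag{7}$$

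*The pruned system satisfies (2) with $\hat u$.* Let $S_p$ consist of the pruned flights in progress at time $p\tau_0$, together with all later kept source flights. Let $\lambda^k\varrho_k^p$ be its $k$-point correlation function with respect to $dt\,dm$. We show by induction on $p$ that these functions have versions with the following properties.

1. $|\varrho_k^p|\le C_p^k$ for all $k$ and $\lambda$.
2. $\varrho_k^p\to\prod\hat u$ as $\lambda\to\infty$, whenever the data $(y,w)$ of the $k$ flights are fixed and their departure times converge to distinct limits outside $\tau_0\mathbb Z$.

Both hold for the Poisson process $S_0$. A flight of $S_{p+1}$ is either *old*, meaning that it belongs to $S_p$, or *new*. A new flight $(t,y,w)$ of speed at most $V$ occurs exactly when $S_p$ contains, arriving at its disk during this step:

- a *parent* with arrival data $(t,y,\tilde w)$;
- a *donor* with arrival data $(t-s/\lambda,\tilde y,w)$, where $0<s<K$;
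- no *intruder* arriving between the two.

For an upper bound, drop the last condition. The donor of each listed new flight is either the parent of the preceding listed new flight at that disk, or an additional flight. In the latter case its time integral gives at most $K/\lambda$, which cancels its factor $\lambda$. The collisions only permute coordinates of the product measure. Hence each of the at most $2^k$ cases contributes at most $[C_p(1+KC_p)]^k$.

If the departure times are more than $K/\lambda$ apart, all donors are additional flights. For $k'$ new flights, inclusion-exclusion then gives

$$\varrho^{p+1}_k=\sum_{l_1,\dots,l_{k'}\ge0}\ \prod_a\frac{(-1)^{l_a}}{l_a!}\int\varrho^p_{k+k'+\sum l_a}(\text{old, parents, donors, intruders}).$$

The integral runs over $\tilde w_a,\tilde y_a,s_a$ and over the data of $l_a$ intruders with rescaled delays in $(0,s_a)$. The series is absolutely bounded by $(C_p+KC_p^2e^{KC_p})^k$. We take it as our version on such configurations, which gives property 1.

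Each parent, donor and intruder has a velocity component that is integrated over: $\tilde w$ for a parent, and the normal speed for the others. The duration of the flight takes any given value for only finitely many values of that component. Indeed, at fixed duration the departure point moves along a straight line, and it must lie on one of finitely many circles. For almost all values of the integration variables, the limiting departure times are therefore distinct and outside $\tau_0\mathbb Z$. By dominated convergence each new flight contributes the factor

$$P\hat u^-(t,y)\;Q\hat u^-(t,w)\int_0^Ke^{-s\langle\hat u^-\rangle}ds,$$

which is (7). This gives property 2. The cases $k=1,2$ and Chebyshev's inequality give (2).

*The function $\hat u$ is close to $u$.* For $f,g\ge0$ with $\langle f\rangle\ge\langle g\rangle$,

$$\mathcal C(f)-\mathcal C(g)=P(f-g)\frac{Qf}{\langle f\rangle}+Pg\Big(\frac{Qf}{\langle f\rangle}-\frac{Qg}{\langle g\rangle}\Big),$$

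so $\mathcal C$ is 3-Lipschitz in $L^1$. The exponential in (7) costs at most $1/K$ in $L^1$. By the Schwarz inequality, the flights of $u$ faster than $V$ carry mass and energy $O(e^{-V^2/5})$. Iterating over the $O(V)$ steps, the $L^1$ distance between $u$ and $\hat u$ is at most

$$\beta=e^{CV}\big(e^{-V^2/5}+o(1)\big),$$

where $o(1)\to0$ as $K,\Lambda\to\infty$ at fixed $V$.

The number of removals at disks is the number of arrivals minus the number of departures, and $\langle u^-\rangle=\langle u^+\rangle$. Each such removal takes away energy at most $V^2$. After enlarging $C$, the number and the total energy of all discarded or removed particles are thus at most $\lambda\beta$, with probability tending to one. We work on that event.

*The true system is close to the pruned one.* Call a flight *unmatched* if it occurs in only one of the two systems, and let $U(t)$ count those that have begun by time $t$. A departure is unmatched only if its arrival is unmatched, or the preceding arrivals in the two systems differ, or the particle is removed. In the second case, the later of those two preceding arrivals is unmatched. So each unmatched arrival accounts for at most three unmatched departures, and each removal for one. Completed flights have length at least $W-2$, whence

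$$U(t)\le C\lambda\beta+C\int_0^t\sum|v|\,ds,$$

where the sum is over the unmatched flights in progress at time $s$.

Those with $|v|\le V$ contribute at most $VU(s)$. To bound the others, subtract the energy balances of the two systems, counting the energy absorbed by the baths. Matched flights cancel, and the pruned disks hold energy $O(V^2)$. The unmatched true flights in progress therefore have energy at most $V^2U(s)/2+C\lambda\beta$. Since $|v|\le2E/V$ for $|v|>V$, the sum is at most $2VU(s)+C\lambda\beta$. Gronwall's inequality gives $U\le\lambda\beta e^{CV}$. Letting $K,\Lambda\to\infty$ and then $V\to\infty$ proves (2).

*The currents converge.* The energy supplied up to a given time is divided among the particles on either side of $x=2c$, the two baths and the disks. By (2) and truncation, each of the first four parts, divided by $\lambda$, is asymptotically at least its kinetic value. These values add up to the limit of the energy supplied, because $\mathcal C$ conserves energy. Hence each part converges, and the disks hold energy $o(\lambda)$. The balance on one side of the line then gives the energy that has crossed it. The same argument applies to particle number. ∎

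We turn to the mechanism of local equilibration. Call a function *additive* if it has the form $a(y)+b(w)$ on each disk. The orthogonal projection on additive functions is $\Pi=P+Q-PQ$, and

$$\mathcal C(1+f)=1+\Pi f+\frac{(Pf-\langle f\rangle)(Qf-\langle f\rangle)}{1+\langle f\rangle}. \tag{8}$$

The numerator is a tensor product, so $\mathcal C$ is analytic near $1$ in $L^2(m)$.

We need two geometric facts about flights between disks $j,j'$ of the planar lattice, with centres a distance $D\ge W$ apart. Let $\alpha$ be the angle from the line of centres to the normal at $q$. Since $w$ and $w'$ are the angular momenta about the two centres,

$$w'=kw-Dn\sin\alpha,\qquad k=1-D\cos\alpha,\qquad n'^2=n^2+w^2-w'^2 . \tag{9}$$

Likewise $\partial w/\partial w'=k'=1-D\cos\alpha'$ at fixed $y'$, where $\alpha'$ is the corresponding angle for the reversed flight.

Next, when $w$ varies at fixed $y$, the point $y'$ traces a curve. Let $\mathbf t$ be the unit tangent at $q$ and $\boldsymbol\nu'$ the unit normal at $q'$. Differentiating the flight gives

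$$\Big|\frac{dq'}{dw}\Big|=\frac{\tau n}{n'},\qquad\Big|\frac{dn'}{dq'}+w'\Big|=\frac{n'\,|\mathbf t\cdot\boldsymbol\nu'|}{\tau n}. \tag{10}$$

Fix $y'$. The slope $dn'/dq'$ is analytic in $w'$ on the interval where the backward ray meets disk $j$, other disks being ignored. At least one end of this interval is finite and is a tangency. There $n\to0$ and $|\mathbf t\cdot\boldsymbol\nu'|\to n'/|v|$, so the slope is unbounded. Hence *at fixed $y'$ the slope takes each value only on a discrete set of $w'$.*

**Lemma 1.** *$\Pi F\Pi=\mathcal B+\mathcal K$, where both operators are periodic and of finite range, $\|\mathcal B\|\le\gamma<1$, and the disk-to-disk blocks of $\mathcal K$ are compact.*

**Proof.** Take $\mathcal B=1_{n>N}PFP1_{n>N}$ with $N$ large. By the Schur test with weight $e^{n^2/4}$ and time reversal,

$$\|\mathcal B\|\le\sup_{y:\,n>N}P\,e^{(w^2-w'^2)/4}.$$

Let $n\to\infty$ while $q$ converges. For a target whose centre is off the limiting normal line, $|w'|\to\infty$ by (9), and its contribution vanishes by dominated convergence. Among targets centred on that line, for each $w$ only the nearest one in front is eventually hit. It contributes at most the full Gaussian integral, which is at most $\sqrt{2/(1+k^2)}$. Here $|k|\to D-1\ge W-1>1$. So $\|\mathcal B\|<1$ for large $N$.

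For the compactness of the rest, fix a pair $j,j'$. We use two observations.

(A) If a set of flights has conditional probability at most $\epsilon$, given the variable retained at one of its ends, it contributes at most $\sqrt\epsilon$ to the operator norm.

(B) Let a transition kernel from $z$ in a compact set be the law of $f(z,\xi)$, where $\xi$ has a fixed density. Suppose that, for every $z$ and almost every $\xi$, the transition is either suppressed near $(z,\xi)$, or is smooth there and a submersion in $\xi$. By change of variables the kernel is continuous in $z$ in total variation. Averaging over small cells in $z$ gives finite-rank operators that converge in the $L^\infty$ operator norm. Our operators are also contractions on $L^1$, so by interpolation they are compact on $L^2$.

Consider first $PFQ$ and $QFQ$. Given $(n,w)$, the direction of $v$ is uniform. Also $(w-w')/|v|$ is $D$ times the sine of its angle with the line of centres. So $w'/|v|$ lies in a prescribed interval of length $\epsilon$ with probability $O(\sqrt\epsilon)$. By (A) we may discard $|w'|>A$ for $PFQ$, and $n'>A$ for $QFQ$, with $A$ large. For large $|w|$, the ratio $w'/|v|$ must then be near $0$ or near $\pm1$, respectively. So (A) also lets us discard large $|w|$.

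For bounded $w$ we apply (B) with $\xi=y$. The map $y\mapsto w'$ is a submersion where $\sin\alpha\ne0$. The map $y\mapsto y'$ is one where $k'\neq0$. The latter condition excludes finitely many $q'$, hence finitely many $q$ for each $(n,w)$. So these blocks are compact, and those of $QFP$ are compact by time reversal. Terms containing $PQ$ have finite rank.

It remains to show that the part of $PFP$ with $n\le N$ is compact; time reversal then handles $n'\le N$. By (9), $n'^2$ is a polynomial in $w$ with quadratic coefficient $1-k^2$ and linear coefficient $2kDn\sin\alpha$. Since $D>2$, the quantities $1-k^2$ and $k\sin\alpha$ never vanish together. The Gaussian $L^2$ norm of the polynomial is thus at least $c\min(n,1)$. A nonzero polynomial $R$ of degree at most two in a Gaussian variable satisfies ${\rm Prob}(|R|\le\epsilon\|R\|)\le C\sqrt\epsilon$ [19]. Therefore, for $\epsilon\le1$,

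$${\rm Prob}\big(n'\le\min(n,\epsilon)\mid y\big)\le C\sqrt\epsilon .$$

The same holds with the ends exchanged. By (A), the flights with $\min(n,n')\le\epsilon$ contribute norm $O(\epsilon^{1/4})$.

Let $X$ be the part of the block with $\epsilon\le n\le N$. The kernel of $X^*X$ is a two-step transition $y_0\to y'\to y_2$, driven by independent Gaussian variables $w_1,w_2$. By (10), the map $(w_1,w_2)\mapsto y_2$ is singular only if the curves issuing from $y_0$ and from $y_2$ have the same slope at $y'$. For each $w_1$ this excludes a null set of $w_2$. By (B), $X^*X$ is compact, and so is $X$. ∎

**Lemma 2.** *Let $h$ be a function on the flights of the infinite lattice, square integrable on each disk. If $h^+$ and $h^-$ are both additive, then $h=\xi\cdot\psi$ with $\xi$ constant.*

**Proof.** The hypothesis reads

$$a(y)+b(w)=\tilde a(y')+\tilde b(w'), \tag{11}$$

with functions depending on the disks. It is preserved if we average $h$ over dilations of $v$ with a smooth weight concentrated near $1$. These averages converge locally to $h$, so it suffices to treat them.

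Now $a,\tilde a$ are smooth in the normal speed, and $b,\tilde b$ are smooth away from $0$. Fix a typical $q'$ in (11) and vary $(q,n)$, keeping $w,w'\neq0$. This shows that $a$ is smooth, and likewise $\tilde a$. Flights with $w'=0\ne w$ then show that $\tilde b$ is smooth at $0$, and likewise $b$.

Take neighbours $j,j'$, and the line that is tangent to $j$ with $w>0$ and passes through the centre of $j'$. Describe motion along nearby lines by the direction $\vartheta$ of $v$, by $w$, and by $z=|v|^2-w^2$. The function

$$G=\tilde a(y')+\tilde b(w')-b(w)$$

is smooth across $z=0$. For $z>0$ it equals $a(q,n)$, where $z=n^2$ and $\vartheta=q+\arctan(w/n)$. Varying $w$ at fixed $y$ gives

$$\partial_wG+\frac{\sqrt z}{z+w^2}\,\partial_\vartheta G=0 .$$

Both derivatives are smooth in $z$, so they vanish to all orders at $z=0$. On that surface, therefore, $dG=\beta\,dz$ with a constant $\beta$.

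Apply this to a variation of $w'$ at fixed $y'$, for which $dw=k'dw'$ and $dz=2(w'-k'w)dw'$. With a dot denoting the derivative,

$$\dot{\tilde b}(w')-2\beta w'=k'\big(\dot b(w)-2\beta w\big).$$

On the tangent lines $w'=sw$, where $s$ labels the line and ranges over an interval around $0$. The factor $k'$ is a nonconstant function of $s$ alone, and $k'(0)=1-\sqrt{W^2-1}\neq0$. Setting $s=0$ shows that $\dot b(w)-2\beta w$ is a constant $c$ for $w>0$. Letting $w\to0$ then shows that $ck'(s)$ is constant, so $c=0$. Hence $\tilde b(w')-\beta w'^2$ is constant on the whole real line.

By time reversal each $b$ has the same form, and we have just seen that its coefficient equals that of $\tilde b$ on every neighbour. The lattice is connected and contains triangles, so all the coefficients coincide. After subtracting $2\beta E$ from $h$ and absorbing constants, we have $a(y)=\tilde a(y')$. Thus $\tilde a$ is constant along curves of two different slopes through every point, and $h$ is constant. ∎

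Any $h$ can be written uniquely as $h_j^+=\theta_i\cdot\psi+g_j$ for $j$ in column $i$, where $\langle\psi g_j\rangle$ sums to zero over each column. Put

$$[h]^2=\sum_j\|g_j\|^2+\sum_i|\theta_{i+1}-\theta_i|^2,\qquad \mathcal D(h)=\|(1-\Pi)h^+\|^2+\|(1-\Pi)h^-\|^2 .$$

**Lemma 3.** *$[h]^2\le C\mathcal D(h)$ for every square integrable $h$ on the infinite channel. The same holds per column for $h$ of period one column.*

**Proof.** The shift by one column, combined with a vertical shift by $W/2$, is a symmetry. By Fourier transformation it suffices to treat functions that this shift multiplies by $\zeta$, with $|\zeta|=1$. For them we must show that

$$\|g\|^2+|\zeta-1|^2|\theta_0|^2\le C\mathcal D(h),$$

all terms being taken in column $0$.

Suppose instead that, along a sequence, the left side equals $1$ and $\mathcal D\to0$. The functions $h-\theta_0\cdot\psi$ are bounded in each column. By Lemma 2 any weak limit has the form $\xi\cdot\psi$, and $\xi=0$ because the moments in column $0$ vanish. So $g\to0$ weakly. The moments in column $1$ give $(\zeta-1)\theta_0\to0$.

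It follows that $\|g\|\to1$ and $\mathcal D(g)\to0$, hence $\|\Pi F\Pi g\|\to1$. But $\mathcal Kg\to0$, so Lemma 1 bounds this limit by $\gamma<1$, a contradiction. ∎

We can now construct the transport coefficients.

**Proof of (a).** Call a function *odd* if it changes sign under $q\mapsto q+\pi$. Rotation by $\pi$ about a centre preserves the lattice, so $\Delta$ is odd, and so is $\phi(y')$ when $\phi$ is. It follows that the minimum in (4) may be sought among odd $\phi$.

For these, Lemma 3 applied to $h^+=\phi(y)$ gives $\|\phi\|^2\le C\langle(\phi(y')-\phi(y))^2\rangle$. The self-adjoint operator $\phi\mapsto\phi-P[\phi(y')]$ is therefore invertible on odd functions. So at $\theta=0$ there is a unique odd minimizer, linear in $\xi$. Rescaling $v$ by $\sqrt T$ gives the same for every $\theta$, together with the stated form of $\mathsf L$.

Write the minimizer as $\xi\cdot\phi_\theta$ and set $r=\Delta\psi+\phi_\theta(y')-\phi_\theta(y)$. Then

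$$P(rM_\theta)=0,\qquad Q(rM_\theta)=0,\qquad\mathsf L=\langle rr^{\mathsf T}M_\theta\rangle=\langle r\,\Delta\psi^{\mathsf T}M_\theta\rangle . \tag{12}$$

The first identity is the Euler-Lagrange equation, since $r$ changes sign under time reversal. The second holds because $r$ is odd. The last equality follows from the first identity and time reversal.

If $\xi\cdot r=0$, the function equal to $\xi\cdot(i\psi+\phi_\theta(y))$ on flights leaving column $i$ is additive at both ends. At $\theta=0$, Lemma 2 forces $\xi=0$. So $\mathsf L(0)$ is positive definite, and by scaling so is every $\mathsf L(\theta)$.

We shall also need that $\phi_\theta$ is Lipschitz in $\theta$ near $0$, with values in $L^2(m)$. Its equation is $\phi-P_T[\phi(y')]=P_T[\Delta\psi]$, where $P_T$ averages $w$ with the Gaussian of variance $T$. By the Schwarz inequality, $P_T$ is bounded on $L^2(m)$ and Lipschitz in $T$ near $1$. The equation thus has a unique odd solution in $L^2(m)$, which is Lipschitz in $T$. This solution is the minimizer, because one of the spaces $L^2(m)$ and $L^2(M_\theta m)$ contains the other.

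Finally, solve the differential equation in (5) from $s=0$. The map $\mathcal J\mapsto\theta(1)$ has derivative $-\mathsf L(0)^{-1}$ at $\mathcal J=\theta_-=0$. It therefore has a Lipschitz local inverse, uniformly for small $\theta_-$. ∎

Next we construct the steady state and identify its profile and currents.

**Proof of (b).** *Existence.* For a family $s=(s_j)$ on the channel disks, let $\|s\|_*$ be the supremum of $\sum_j\langle s_jf^+_j\rangle$ over all $f$ with $f^+=0$ on the baths and $[f]\le1$. Note that $\|s\|\le C\|s\|_*$.

Suppose $h^+=0$ on the baths and $h^+-\Pi h^-=s$ in the channel. Since $F$ is unitary,

$$\sum_{\rm channel}\|(1-\Pi)h_j^-\|^2+\sum_{\rm baths}\|h_j^-\|^2=\|h^+\|^2-\|h^+-s\|^2\le2[h]\,\|s\|_* .$$

Also $(1-\Pi)h^+=(1-\Pi)s$. Lemma 3 then gives, uniformly in $L$,

$$[h]\le C\|s\|_* . \tag{13}$$

So on the channel $1-\Pi F$ is injective with closed range. It is also onto, because a contraction and its adjoint have the same fixed vectors.

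Now let $h$ have components $(\theta_i,g_j)$, with $\theta_i=\theta_\pm$ and $g_j=0$ on the baths. Associate with it the state $u_j^+=M_{\theta_i}+g_j$. The stationary form of (1) becomes

$$h^+-\Pi h^-=\mathcal N(h),\qquad \mathcal N_j(h)=h_j^+-\Pi h_j^--u_j^++\mathcal C(u_j^-).$$

By (3), the sum of $\langle\psi\mathcal N_j\rangle$ over column $c$ is $\Gamma_c-\Gamma_{c-1}$, where $\Gamma_c=\Phi_c(\psi(h-u))$. Summation by parts therefore bounds $\|\mathcal N\|_*$ by the $\ell^2$ norms of $(\mathcal N_j)$ and $(\Gamma_c)$, and likewise for differences.

Both $\mathcal N_j$ and $\Gamma_c$ are smooth functions of the components in a bounded number of columns. They vanish when $g=0$ and $\theta$ is constant, and by (8) their derivatives vanish at $h=0$. If $h$ and $\tilde h$ both satisfy $\sup_i|\theta_i|+\sqrt L\,[h]\le R$ with $R$ small, it follows that

$$\|\mathcal N(h)-\mathcal N(\tilde h)\|_*\le CR\,[h-\tilde h]+C\big([h]+[\tilde h]\big)\sup_i|\theta_i-\tilde\theta_i|\le CR\,[h-\tilde h].$$

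In the last step we used $\sup_i|\theta_i-\tilde\theta_i|\le\sqrt L\,[h-\tilde h]$.

Let $h_0$ have $g=0$ and $\theta_i$ interpolating linearly between $\theta_-$ and $\theta_+$. The same summation by parts shows that its residual $h_0^+-\Pi h_0^--\mathcal N(h_0)$ has $*$-norm at most $C\delta/\sqrt L$. By (13), the contraction principle applies with $R=C\delta$ and with $\delta_0$ independent of $L$. It gives a stationary solution with

$$\sup_i|\theta_i|+\sqrt L\,[h]\le C\delta . \tag{14}$$

*Positivity.* Let $a_j(y)\ge0$ and $b_j(w)\ge0$ be the negative parts of $Pu_j^-$ and $Qu_j^-$. Put $z_j=a_j+b_j$ in the channel and $z_j=0$ on the baths. Since $\|u_j^--1\|\le C\delta$, each $z_j$ is supported on a set of measure $O(\delta^2)$. Hence

$$\|z\|^2=(1+o(1))(\|a\|^2+\|b\|^2),\qquad\|\mathcal Kz\|=o(1)\|z\|$$

as $\delta\to0$, uniformly in $L$.

By the product form in (1), the negative part of $u_j^+$ differs from $z_j$ by at most $C\delta\|z_j\|$ in norm. As $F$ preserves order, Lemma 1 gives

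$$\|a\|^2+\|b\|^2=-\sum_j\langle z_ju_j^-\rangle\le\sum_j\langle z_j(Fz)_j\rangle+C\delta\|z\|^2\le(\gamma+o(1))\|z\|^2 .$$

For small $\delta_0$ this forces $z=0$, so $u\ge0$.

*The transport law.* Let $e_c$ be the sum of the $\|g_j\|$ and $|\theta_{i+1}-\theta_i|$ within a fixed, sufficiently large distance of column $c$. By (14), $\sum_ce_c^2\le C\delta^2/L$. On flights arriving in column $i'$ define

$$f_c^\theta=(i'-c)\psi+\phi_\theta(y').$$

At a disk of column $c$, this function equals $\phi_\theta(y)$ on arrival and $\phi_\theta(y)+r$ on departure. Collisions preserve the marginal of $y$, so (3) gives

$$\Phi_c(f_c^\theta u)-\Phi_{c-1}(f_c^\theta u)=\sum_{j\in\text{column }c}\langle r\,u_j^+\rangle .$$

Take $\theta=\theta_c$ and expand $u_j^+=\mathcal C(u_j^-)$ around $M_\theta$. The terms of order zero and one are $M_\theta$ times an additive function, so by (12) they do not contribute. The right side is thus $O(e_c^2)$.

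Now $f_c^\theta=f_{c-1}^\theta-\psi$, and $\Phi_c(f_c^\theta M_\theta)$ does not depend on $c$ at fixed $\theta$. Define

$$\Psi_c=\Phi_c\big(f_c^{\theta_c}(u-M_{\theta_c})\big)=O(e_c).$$

Using the Lipschitz dependence of $\phi_\theta$ on $\theta$, we obtain

$$J=-\Phi_c\big(f_c^{\theta_c}\psi^{\mathsf T}M_{\theta_c}\big)(\theta_c-\theta_{c-1})+\Psi_{c-1}-\Psi_c+O(e_c^2).$$

To evaluate the matrix, sum over the translates of a flight. One has $\sum\chi_c=\Delta$ and $\sum\chi_c(i'-c)=\Delta(\Delta+1)/2$. With two disks per column, the matrix is

$$\big\langle\big(\Delta(\Delta+1)\psi+2\Delta\,\phi_\theta(y')\big)\psi^{\mathsf T}M_\theta\big\rangle=\langle r\,\Delta\psi^{\mathsf T}M_\theta\rangle=\mathsf L(\theta),$$

by time reversal and (12).

Multiply the equation for $J$ by $\mathsf L(\theta_c)^{-1}$ and sum over columns. The terms in $\Psi$ telescope up to errors $O(e_c^2)$, which leaves

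$$\theta_c-\theta_-=-\sum_{i=1}^c\mathsf L(\theta_i)^{-1}J+O(\delta L^{-1/2}),\qquad1\le c\le L .$$

The case $c=L$ gives $|LJ|\le C\delta$. By Gronwall's inequality, $\theta_c$ is then within $C\delta L^{-1/2}$ of the value at $s=c/L$ of the solution of $\theta'=-\mathsf L(\theta)^{-1}LJ$ that starts at $\theta_-$. By (14), $|\theta_L-\theta_+|\le C\delta L^{-1/2}$. The Lipschitz inverse found in (a) now gives the second bound in (6). The first follows from it and (14). ∎

It remains to show that the steady state is reached. For this we use the loss of particles through the ends.

**Lemma 4.** *For each $L$ there is $\gamma_L<1$ with the following property. If $h^+$ and $\tilde h^-$ are additive and vanish on the baths, then the integral of $|h||\tilde h|$ over all flights is at most $\gamma_L\|h\|\|\tilde h\|$.*

**Proof.** Otherwise there are sequences of unit vectors $h^+=a+b$ and $\tilde h^-=\tilde a+\tilde b$ with $|h|-|\tilde h|\to0$ in $L^2$. We show, column by column from the left, that all four components tend to zero in measure, after moving bounded constants between them.

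Suppose this is known for the columns before $i$, and let $j$ be in column $i$. Then $a+b\to0$ in measure on the flights from $j$ to its two left neighbours. These flights include a cone $\{q\in I,\ |w|<cn\}$, which contains product sets covering any bounded range of $w$. So $b$, minus a bounded constant that we move into $a$, tends to zero in measure. Consequently $a\to0$ in measure on the two open half-circles facing those neighbours. These arcs contain the top and the bottom of the disk. The same holds for $\tilde b$ and $\tilde a$.

Between vertical neighbours we now have $|a(y)|-|\tilde a(y')|\to0$ in measure. Convergence to zero near one end of a chord thus implies convergence near the other end. The chords between two neighbours form a connected open set of pairs $(q,q')$, so the convergence spreads to all their end points. These fill the upper and lower half-circles, which completes the induction.

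The functions $|a|+|b|$ and $|\tilde a|+|\tilde b|$ are therefore additive, tend weakly to zero, and have norms tending to $1$. By Lemma 1 their pairing is at most $\gamma+o(1)$. It dominates the integral of $|h||\tilde h|$, which tends to $1$, a contradiction. ∎

**Proof of (d).** Use $\epsilon t$ as the time variable, and let $h=u^+-1$ on the channel disks. We work in the space of functions of time with finite norm $\int\|\hat h(\omega)\|\,d\omega$, where $\hat h$ is the Fourier transform. This norm is submultiplicative for the products in (8), and it dominates $\|\sup_t|h|\,\|$.

Equation (1) reads

$$h=\mathcal C\big(1+F_\epsilon(h+h_b)\big)-1,$$

where $F_\epsilon=Fe^{-i\epsilon\omega\tau}$. The bath term $h_b=M_{\sigma\theta_\pm}-1$ has norm $O(\delta)$.

The linear part $A=\Pi F_\epsilon$, acting on the channel, has $\|A\|\le1$. By Lemma 4, $\|A^2\|\le\gamma_L$. It is thus a strict contraction in the equivalent norm $\|h\|+\gamma_L^{-1/2}\|Ah\|$. By (8) the remainder is quadratic. For $\delta\le\delta_L$, the full map is therefore a contraction of a small ball, uniformly in $\epsilon\ge0$.

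Iteration from $h=0$ preserves both $u\ge0$ and $u=1$ for $t\le0$. So the fixed point is an admissible solution starting from equilibrium, and by (c) the mechanical system follows it.

By dominated convergence $F_\epsilon\to F$ strongly. Hence the fixed points converge, uniformly in time, to the one for $\epsilon=0$. The latter solves the stationary equation at each instant. The same contraction estimate shows that small stationary solutions are unique, so it equals $u_L$ on $[1,2]$. Finally, flights straddling the ends of the time interval $[1/\epsilon,2/\epsilon]$ carry mass and energy at most $C\sum_j\langle\tau(1+E)\sup_tu_j^+\rangle$, where $j$ runs over the disks within reach of the channel. This is bounded uniformly in $\epsilon$, so the mean currents converge to $J$. ∎

The errors in (6) are proportional to $\delta$. By (d), the linear response of the mechanical system started in equilibrium is therefore given, per unit $\lambda$, by $\mathsf L(0)/L+O(L^{-3/2})$. In the notation of [5], equation (5) reads

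$$\mathcal J_u=L_{uu}\nabla\frac1T-L_{u\rho}\nabla\frac\mu T,\qquad \mathcal J_\rho=L_{\rho u}\nabla\frac1T-L_{\rho\rho}\nabla\frac\mu T,\qquad L_{u\rho}=L_{\rho u}.$$

The coefficients $\lambda L_{\rho\rho}$, $\lambda L_{\rho u}$ and $\lambda L_{uu}$ are proportional to $\rho T^{1/2}$, $\rho T^{3/2}$ and $\rho T^{5/2}$. This is the form fitted in [7] at much lower density.

The theorem also expresses the coupling between the two flows, whose description was left open in [5], in terms of a one-particle problem. When $\mathcal J_\rho=0$, equation (5) gives

$$\rho\,T^{\ell_1/\ell_0-1}=\text{const},\qquad\mathcal J_u=-\kappa\nabla T,\qquad\kappa=\frac{\det\mathsf L}{T^2L_{\rho\rho}}>0 .$$

The constants $\ell_0,\ell_1,\ell_2$ come from (4), which involves a single particle whose tangential velocity is redrawn at each collision, as at the thermostatted disks of [9]. The trial function $\phi=0$ gives the ratio $3/2$, that is, the Knudsen law $\rho T^{1/2}=\text{const}$. Any departure from that law is thus due to the memory of $q$ and $n$ from one flight to the next. We have not proved that $\ell_1/\ell_0\ne3/2$.

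In summary, at high density the deterministic rotating-disk gas has steady states in local equilibrium, with finite transport coefficients that satisfy Onsager's relation. The profiles solve the nonlinear equations (5) for bath differences that do not shrink with the length. The proof takes $\lambda\to\infty$ before the long-time and long-channel limits, uses the exact exchange of velocities at $\eta=1$, and establishes LTE for one-body distributions. The approach from equilibrium is proved only for slow switching and $\delta\le\delta_L$. Normal transport at fixed density remains open.

---

[1] F. Bonetto, J. L. Lebowitz and L. Rey-Bellet, in *Mathematical Physics 2000* (Imperial College Press, London, 2000), p. 128.

[2] J. L. Lebowitz and H. Spohn, J. Stat. Phys. **19**, 633 (1978).

[3] L. A. Bunimovich and Ya. G. Sinai, Commun. Math. Phys. **78**, 479 (1981).

[4] A. Dhar and D. Dhar, Phys. Rev. Lett. **82**, 480 (1999).

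[5] C. Mejía-Monasterio, H. Larralde and F. Leyvraz, Phys. Rev. Lett. **86**, 5417 (2001); arXiv:cond-mat/0012150.

[6] K. Rateitschak, R. Klages and G. Nicolis, J. Stat. Phys. **99**, 1339 (2000).

[7] H. Larralde, F. Leyvraz and C. Mejía-Monasterio, J. Stat. Phys. **113**, 197 (2003); arXiv:cond-mat/0210117.

[8] J.-P. Eckmann and L.-S. Young, Commun. Math. Phys. **262**, 237 (2006).

[9] K. K. Lin and L.-S. Young, J. Stat. Phys. **139**, 630 (2010); arXiv:1004.0412.

[10] K. Ravishankar and L.-S. Young, J. Stat. Phys. **128**, 641 (2007); Y. Li, P. Nándori and L.-S. Young, arXiv:1505.02047.

[11] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **287**, 1015 (2009).

[12] T. Yarmola, arXiv:1301.4034 and arXiv:1302.6083.

[13] Y. Deng, Z. Hani and X. Ma, arXiv:2503.01800.

[14] G. Canestrari, C. Liverani and S. Olla, arXiv:2310.13338.

[15] S. Peng, C. Deng and Y. Zou, arXiv:2612.23908.

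[16] O. E. Lanford III, Lecture Notes in Physics **38**, 1 (1975).

[17] R. Feres and H.-K. Zhang, Commun. Math. Phys. **313**, 479 (2012); T. Chumley, R. Feres and L. A. Garcia German, arXiv:2005.14318.

[18] C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. **104**, 1 (1986); H. Spohn, *Large Scale Dynamics of Interacting Particles* (Springer, Berlin, 1991).

[19] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001).
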